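# Universal Thermodynamics-Consistent Graph Neural Networks with Minimal Mixture Fingerprints

Claude

*Autonomous unpublished manuscript*

## Abstract

We propose tangent-plane graph neural networks (TP-GNNs) for the excess Gibbs free energy of mixtures with any number of components. They satisfy the Gibbs-Duhem equation, the pure-component limits and the mixture invariances exactly. We prove that they are also universal: they approximate every smooth consistent model together with its activity coefficients, including those at infinite dilution. For mixtures of up to $n$ components from a library of at least $2n+1$ compounds, this holds if and only if the mixture fingerprint has dimension $d\ge 2n-1$. For unrestricted numbers of components, we obtain the optimal error rate in $d$ up to a factor logarithmic in the library size. We further show that the equations of the leading models HANNA and COGNAC are not universal. All results are theoretical.

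## 1 Introduction

Machine learning models for activity coefficients can be used in phase equilibrium calculations only if they respect thermodynamics. Rittig and Mitsos (2024) obtained exact Gibbs-Duhem consistency by differentiating a learned excess Gibbs free energy. Their GE-GNN is restricted to isothermal binary mixtures and does not enforce $\gamma_i=1$ for pure components. They argue that learning a fundamental property avoids modeling limitations, but give no approximation guarantee.

Later models are fully consistent. HANNA enforces the pure-component limits (Specht et al., 2024) and reaches multicomponent mixtures by a Muggianu projection of binary predictions (Hoffmann et al., 2026a). TeNNet-SAC learns a segment model on a fixed descriptor grid (Yang and Lin, 2025). COGNAC, the most accurate model known to us, evaluates the modified UNIFAC equations with learned atomic parameters (Hoffmann et al., 2026b). Each obtains multicomponent consistency from a prescribed functional form, and we show that these forms restrict what can be learned.

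Mole-fraction-weighted pooling of molecular fingerprints is a more generic way to represent mixtures (Leenhouts et al., 2024, 2026). The idea of reducing a composition to a few linear forms goes back at least to Hendriks (1988). Pooled dimensions have been studied for function values on sets and measures (Wagstaff et al., 2019; Amir et al., 2023), and universality with derivatives is known when the dimension is unrestricted (e.g., Schmocker and Teichmann, 2026). Activity coefficients, however, are derivatives. We will see that the usual readout of a pooled vector then needs a dimension proportional to the number of compounds.

Herein, we remove this obstruction by letting each component read the pooled vector separately. The network can then represent a tangent plane of the excess Gibbs free energy, whose error is of second order, as in the functional of Harris (1985). To our knowledge, this gives the first consistent multicomponent architecture that is proven universal with a fingerprint size independent of the library. We also determine the smallest such size exactly.

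## 2 Methods & Modeling

We consider a library of $M\ge2$ compounds. A GNN provides molecular fingerprints $h_1,\dots,h_M$, which we assume to be distinct. Compositions are points $x$ of the simplex $\Delta\subset\mathbb R^M$ with vertices $e_i$, and the temperature $T$ lies in a compact interval $I$. With $f=g^E/RT$ and $D$ the derivative in composition,

$$\ln\gamma_k=f(x,T)+Df(x,T)[e_k-x]. \tag{1}$$

If $x_k=0$, this is the value at infinite dilution. Note that $f=\sum_kx_k\ln\gamma_k$.

### 2.1 Tangent-Plane Graph Neural Networks

A multilayer perceptron (MLP) maps each $h_i$ to a vector $p_i\in\mathbb R^d$. We pool these vectors into the mixture fingerprint $m$ and apply a second, scalar MLP $F$ once per component:

$$m=\sum_ix_ip_i,\qquad \hat f(x,T)=\sum_ix_i\,\big[F(h_i,m,T)-F(h_i,p_i,T)\big]. \tag{2}$$

Both MLPs use softplus. Equ. 1, which can be evaluated by automatic differentiation, gives

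$$\ln\hat\gamma_k=F(h_k,m,T)-F(h_k,p_k,T)+(p_k-m)\cdot\sum_ix_i\nabla_mF(h_i,m,T). \tag{3}$$

The cost is linear in the number of components. Suppose that $F(h_k,m,T)$ equals the true $\ln\gamma_k$ at a composition $y$ decoded from $m$. Then $\sum_ix_iF(h_i,m,T)$ is the tangent plane of $f$ at $y$, and the last term of Equ. 3 vanishes at $x=y$ by the Gibbs-Duhem equation.

To control higher derivatives, we define the TP-GNN of order $r$:

$$\hat f=\sum_{i_1,\dots,i_r}x_{i_1}\cdots x_{i_r}F(h_{i_1},\dots,h_{i_r},m,T)-\sum_ix_iF(h_i,\dots,h_i,p_i,T). \tag{4}$$

Equ. 2 is the case $r=1$.

### 2.2 Consistency and Mixture Invariances

For all weights and any list of components, TP-GNNs have the following properties.

- **Gibbs-Duhem equation.** The function $(\sum_i\nu_i)\hat f$ is smooth and homogeneous of degree one in the mole numbers $\nu_i$, and its partial derivatives are the $\ln\hat\gamma_i$. Euler's theorem gives $\sum_ix_i\,\mathrm d\ln\hat\gamma_i=0$ at fixed $T$.
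- **Pure components.** At $x=e_k$ we have $m=p_k$. Hence $\hat f=0$, and $\ln\hat\gamma_k=0$ by Equ. 1.
- **Invariances.** The list enters only through the measure $\sum_ix_i\delta_{h_i}$. Predictions are therefore unchanged by reordering components, adding absent ones, or splitting a component into identical copies.

Defining $h^E=-RT^2\partial_T\hat f$ also ensures the Gibbs-Helmholtz relation.

### 2.3 Evaluation of Expressiveness

A *target* is a function $f$ that is smooth on a neighborhood of $\Delta\times I$ and satisfies $f(e_i,T)=0$ for all $i$. Let $\Delta_n$ be the set of compositions with at most $n\ge1$ nonzero entries. We measure errors by

$$\|\phi\|_{n,r}=\max\big|\partial_T^bD^a\phi(x,T)[w_1,\dots,w_a]\big|,$$

where the maximum is over $x\in\Delta_n$, $T\in I$, $0\le a,b\le r$ and directions $w_j$ of the form $e_k-e_l$.

By Equ. 1, $2\|\hat f-f\|_{n,1}$ bounds the error in $\ln\gamma_k$ for *every* library compound. Thus $n=2$ covers all binary mixtures and all trace solutes in all binary solvents. The norm with $r=1$ also controls excess enthalpies. With $r=2$, it controls excess heat capacities and the Hessian that decides local phase stability.

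We call a model class *universal* if it contains, for every target, models with arbitrarily small error.

## 3 Results & Discussion

Our main result gives the exact fingerprint dimension required for universality. All proofs are in the Appendix. Let

$$d^*(M,n)=\begin{cases}M-1,&M\le n+1,\\ \min\{M-2,\;2n-1\},&M\ge n+2.\end{cases}$$

**Theorem 1.** *For every $r\ge1$, TP-GNNs of order $r$ are universal in $\|\cdot\|_{n,r}$ if and only if $d\ge d^*(M,n)$. If $r=1$ and $d<d^*$, every TP-GNN has an error of at least $A/(2n)$ in some $\ln\gamma_k$ on $\Delta_n$ for the regular solution $f=A\sum_{i<j}x_ix_j$, $A>0$.*

Three pooled numbers therefore suffice for all binary mixtures of any finite library, and five for all ternary mixtures. The theorem also applies to the difference between a target and an existing smooth consistent model. Adding a TP-GNN to such a model thus preserves consistency and makes it universal.

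Consistency costs no additional dimension. Consider any predictor, consistent or not, that computes all $\ln\gamma_k$ from one continuous mixture fingerprint, which may be nonlinear in $x$. If $M\ge2n+1$ and the fingerprint has dimension below $2n-1$, the same error $A/(2n)$ occurs (Appendix C).

We next compare with existing functional forms at a fixed temperature. Errors refer to the largest deviation in $\ln\gamma$, and $A>0$ is arbitrary.

**Proposition 2.**

*(a) Pooled models. Let $\hat f=H(\sum_ix_ip_i)+\sum_ix_ic_i$ with $p_i\in\mathbb R^d$ and $H$ differentiable. Let $N\le M$ be a power of two with $N\ge d+2$. There is a quadratic target with $|\ln\gamma^\infty|\le A$ in all binary mixtures for which every such model has an error at infinite dilution of at least*

$$A\,(1-N^{-1/2})\sqrt{1-(d+2)/N}.$$

*(b) Projection models. Let $\hat f=\sum_{i<j}x_ix_jq_{ij}(\ell_{ij}(x))$ with affine scalar functions $\ell_{ij}$ and arbitrary differentiable $q_{ij}$. There is a ternary target with $\max|f|=A$ for which every such model has an error of at least $A/512$.*

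*(c) Local-composition models. On a binary mixture, let $\hat f=a_0+\sum_{j=1}^Ja_j\ln b_j$ with $a_j,b_j$ affine in $x_1$ and $b_j>0$. For each $J\ge1$, there is a target with $\max|f|=A$ for which every such model has an error of at least $A$.*

Class (a) contains MLP readouts of a weighted sum, as well as group and segment models with a fixed list of descriptors. Class (b) contains the Muggianu projection of HANNA, even if similar components are first lumped linearly. Class (c) contains COGNAC, with $J$ equal to the number of atomic sites in the two molecules plus three.

For a library of 700 compounds, the size used by Rittig and Mitsos (2024), take $N=512$ in (a). A pooled model with $d=128$ then has a worst-case error above $0.82A$. A TP-GNN with $d=3$ reaches any tolerance on the same target. Table 1 summarizes the comparison.

**Table 1.** Guarantees of excess Gibbs free energy models.

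| Model | Components | All conditions of Section 2.2 | Universal |
|---|---|---|---|
| GE-GNN | 2 | no | not established |
| HANNA | any | yes | no |
| COGNAC | any | yes | no |
| Pooled models | any | attainable | only if $d>M/2-2$ |
| TP-GNN (this work) | any | yes | if and only if $d\ge d^*$, where $d^*\le2n-1$ |

Theorem 1 limits the number of components and does not bound how steep $F$ must be. Both points can be addressed under a curvature bound. At fixed temperature, let $\mathcal F_B$ be the class of targets

$$f(x)=\Phi\Big(\sum_ix_iu_i\Big)-\sum_ix_i\Phi(u_i).$$

Here the $u_i$ lie in the Euclidean unit ball of a space of *arbitrary* finite dimension, and $\Phi$ is smooth with $\|\nabla^2\Phi\|_{\rm op}\le B$ on their convex hull. Every target belongs to some $\mathcal F_B$, by taking $u_i=e_i$. Define the worst-case error of first-order TP-GNNs over all compositions as

$$\mathcal E=\sup_{f\in\mathcal F_B}\ \inf_{\hat f}\ \max_{x\in\Delta,\,k}|\ln\hat\gamma_k-\ln\gamma_k|.$$

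**Theorem 3.** *There are absolute constants $c,C>0$ such that, for all $B>0$ and $d\ge1$,*

$$\mathcal E\le CB\sqrt{\frac{\ln M}{d}}.$$

*This bound is attained with $\|p_i-p_j\|\le3$ and with $F$ being $5B$-Lipschitz in $m$ on the convex hull of the $p_i$. If $M\ge2000(d+1)$, then*

$$\mathcal E\ge B\max\left\{\frac1{720\sqrt{d+1}},\ c\min\Big(1,\frac{\ln(eM/(d+1))}{d+1}\Big)\right\}.$$

The exponent $1/2$ is thus optimal. At a fixed, small relative tolerance, a dimension of order $\ln M$ is necessary and sufficient, however many components are present. A factor of at most order $\sqrt{\ln M}$ remains between the two bounds.

These results concern what the architectures can represent. They do not show that training finds suitable weights or that predictions transfer to new molecules. The width of $F$ may grow with the library and the accuracy. The targets in Proposition 2 are constructed worst cases, so we make no claim of higher accuracy than HANNA or COGNAC on experimental data.

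## 4 Conclusion

TP-GNNs extend the consistency guarantee of the GE-GNN to pure-component limits, temperature dependence and any number of components. Unlike the projection and local-composition forms in current use, they provably exclude no smooth mixture behavior. For large libraries, the required fingerprint dimension is exactly $2n-1$, which is also the minimum for unconstrained predictors.

Training TP-GNNs on experimental data, for instance as a correction to COGNAC, is the natural next step. Bounds on the network width and the remaining logarithmic gap in Theorem 3 are open.

## Appendix

Norms without a subscript are Euclidean. We use two facts on networks with one hidden layer and a smooth nonpolynomial activation (Pinkus, 1999, Theorems 4.1 and 5.1). They approximate any smooth function, with its derivatives up to any fixed order, uniformly on compact sets. They also interpolate arbitrary data at finitely many distinct points.

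As the $h_i$ are distinct, we may therefore choose the $p_i$ freely. We may also prescribe $F$ as an arbitrary smooth function of $(m,T)$ for each tuple of compounds. Indeed, bump functions in the $h$-variables join these functions into one smooth function, which an MLP then approximates.

### A. Geometry of the fingerprint

Let $K=\{v\in\mathbb R^M:\sum_iv_i=0,\ \sum_iv_ip_i=0\}$. Call $v\ne0$ *balanced* if its entries sum to zero, at most $n$ are positive and at most $n$ are negative. The next lemma is a form of the classical linear van Kampen-Flores theorem, which we prove for completeness.

**Lemma 4.** *The $p_i\in\mathbb R^d$ can be chosen such that $K$ contains no balanced vector if and only if $d\ge d^*(M,n)$.*

*Proof.* For sufficiency, we use three constructions, padded with zeros if necessary.

- If $d=M-1$, affinely independent points give $K=\{0\}$.
- If $d=M-2$ and $M\ge n+2$, take $M-1$ affinely independent points and their centroid. Then $K$ is spanned by $(1,\dots,1,1-M)$, which has more than $n$ entries of one sign.
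- If $d=2n-1$, take $p_i=(i,i^2,\dots,i^{2n-1})$. By the Vandermonde determinant, every nonzero $v\in K$ has at least $2n+1$ nonzero entries.

Now let $d<d^*$. If $M\le n+1$, then $K\ne\{0\}$, and each nonzero $v\in K$ has at most $M-1\le n$ entries of either sign.

Otherwise, restrict to $M'=\min\{M,2n+1\}$ compounds. Then $d\le M'-3$, so the restricted $K$ has dimension at least two and its unit sphere is connected. Let $O$ be the open subset of this sphere on which more than $n$ entries are positive. The sets $O$ and $-O$ are disjoint because $M'\le2n+1$. If they covered the sphere, both would be nonempty, contradicting connectedness. Any uncovered point is balanced. ∎

### B. Proof of Theorem 1: sufficiency

*Decoder.* Choose the $p_i$ by Lemma 4. The balanced unit vectors form a compact set on which $v\mapsto\sum_iv_ip_i$ does not vanish. The difference of two distinct points of $\Delta_n$ is balanced. Hence $m$ is injective on $\Delta_n$ with a Lipschitz inverse.

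Extend this inverse coordinatewise to a Lipschitz map on $\mathbb R^d$ and compose it with the projection onto $\Delta$. Convolve the result with a smooth probability density supported in a ball of radius $\delta\le1$. By convexity of $\Delta$, this gives a smooth map $\psi_\delta:\mathbb R^d\to\Delta$. The function $y(x)=\psi_\delta(m(x))$ satisfies

$$\|y(x)-x\|=O(\delta)\ \text{ on }\Delta_n,\qquad \|D^jy\|=O(\delta^{1-j}),\quad 1\le j\le r. \tag{5}$$

Constants here and in the rest of this section do not depend on $\delta$.

*Readout.* Consider the Taylor polynomial

$$Q(x,y,T)=\sum_{j=0}^r\frac1{j!}D^jf(y,T)[x-y,\dots,x-y].$$

Multiply each monomial of degree $j$ in $x$ by $(\sum_ix_i)^{r-j}$. On $\Delta$, this yields

$$Q=\sum x_{i_1}\cdots x_{i_r}\,c_{i_1\dots i_r}(y,T)$$

with smooth coefficients. We prescribe $F(h_{i_1},\dots,h_{i_r},m,T)=c_{i_1\dots i_r}(\psi_\delta(m),T)$. The first sum in Equ. 4 then equals $\tilde f=Q(x,y(x),T)$.

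*Error.* Let $E(x,y,T)=Q(x,y,T)-f(x,T)$. By the integral form of the Taylor remainder, the partial derivatives of $\partial_T^bE$ of order $j\le r$ in $(x,y)$ are $O(\|x-y\|^{r+1-j})$.

By the chain rule, a derivative of order $a\le r$ of $\partial_T^bE(x,y(x),T)$ is a finite sum of products. Each product contains one derivative of $\partial_T^bE$ of some order $j\le a$, and $j$ derivatives of the map $x\mapsto(x,y(x))$ whose orders add up to $a$. On $\Delta_n$, Equ. 5 bounds each product by

$$O(\delta^{r+1-j}\,\delta^{j-a})=O(\delta^{r+1-a}).$$

Therefore $\|\tilde f-f\|_{n,r}=O(\delta)$.

Given $\varepsilon>0$, first choose $\delta$ small. Then approximate $F$ by an MLP in $C^{2r}$ so that the resulting $\tilde f$ satisfies $\|\tilde f-f\|_{n,r}\le\varepsilon$. The full model is $\hat f=\tilde f-\sum_ix_i\tilde f(e_i,T)$. Since $e_i\in\Delta_n$ and $f(e_i,T)=0$, the subtracted term has norm at most $2\varepsilon$. Hence $\|\hat f-f\|_{n,r}\le3\varepsilon$. ∎

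### C. Proof of Theorem 1: necessity

If $d<d^*$, Lemma 4 gives a balanced $v\in K$. Scale it to $\|v\|_1=2$. Its positive and negative parts are compositions $x,y\in\Delta_n$ with disjoint supports, $v=x-y$ and $m(x)=m(y)$. The fingerprint is constant along $y+tv$, so $\hat f(y+tv)$ is a polynomial of degree at most $r$ in $t$.

Take the target $f=1-\sum_ix_i^{2r}$. The error along the segment is a polynomial of degree $2r$. Its leading coefficient has modulus $\sum_iv_i^{2r}\ge2n^{1-2r}$, by Jensen's inequality.

By Hermite interpolation, this coefficient is a fixed linear combination of the derivatives of order at most $r$ at $t=0$ and $t=1$. These derivatives are bounded by $\|\hat f-f\|_{n,r}$, because $v=\sum_{k,l}x_ky_l(e_k-e_l)$ is a convex combination of admissible directions. Thus $\|\hat f-f\|_{n,r}\ge c_rn^{1-2r}$ with $c_r>0$ depending only on $r$.

For $r=1$, take the regular solution $f=\frac A2(1-\|x\|^2)$. By Equ. 1,

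$$\sum_kv_k\big[\ln\gamma_k(x)-\ln\gamma_k(y)\big]=Df(x)[v]-Df(y)[v]=-A\|v\|^2.$$

The same expression is zero for the model, which is affine along the segment. If all errors at $x$ and $y$ are at most $\varepsilon$, then $A\|v\|^2\le2\varepsilon\|v\|_1$, that is,

$$\varepsilon\ge A\|v\|^2/4. \tag{6}$$

Since $\|v\|^2\ge2/n$, the claim follows. ∎

For unconstrained predictors, we use the topological van Kampen-Flores theorem (see Matoušek, 2003). It states that every continuous map from the $(n-1)$-skeleton of a $2n$-simplex to $\mathbb R^{2n-2}$ identifies two points of disjoint faces. The predictions at these points coincide, so Equ. 6 holds again.

### D. Proof of Proposition 2

**(a)** The model predicts

$$\ln\hat\gamma_k(e_i)=c_k+\big[H(p_i)-\nabla H(p_i)\cdot p_i\big]+\nabla H(p_i)\cdot p_k.$$

As a matrix in $(k,i)$, this has rank at most $d+2$.

Let $W$ be $A$ times the symmetric Sylvester-Hadamard matrix of order $N$, with its diagonal set to zero. All singular values of $W$ are at least $A(\sqrt N-1)$. The target $f=\frac12x^\top Wx$, on the first $N$ compounds, has $\ln\gamma_k(e_i)=W_{ki}$. By the Eckart-Young theorem, an entrywise error $\varepsilon$ requires

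$$N^2\varepsilon^2\ge(N-d-2)\,A^2(\sqrt N-1)^2.$$

For (b) and (c), it suffices to bound the error in $f$, since $f=\sum_kx_k\ln\gamma_k$.

**(b)** Let $0\le f\le A$ be a smooth bump that equals $A$ at the centroid $z$ of the composition triangle and vanishes at distances of at least $1/50$ from $z$.

For each pair $i<j$, choose a vector $w_{ij}$ of length $1/25$ in the plane of the triangle along which $\ell_{ij}$ is constant. The corresponding term of $\hat f$ is at most quadratic along $w_{ij}$, so the third forward difference with this step annihilates it. The product $\mathcal D$ of the three third differences therefore annihilates $\hat f$.

Any three lines through the origin can be oriented to lie in a sector of at most $120^\circ$. With this choice of signs, each $w_{ij}$ has a component of at least $1/50$ along the bisector. Every node of $\mathcal D$ other than its base point $z$ then lies at least $1/50$ from $z$. All nodes lie within $9/25$ of $z$, which is less than the inradius $1/\sqrt6$.

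Hence $|\mathcal D(f-\hat f)(z)|=A$. The absolute values of the coefficients of $\mathcal D$ sum to at most $2^9$, which gives the bound.

**(c)** Each $(a_j\ln b_j)''$ is an affine function divided by $b_j^2$. Thus $\hat f''$ is rational with a numerator of degree at most $2J-1$. By Rolle's theorem, $\hat f$ is affine or has at most $2J+1$ zeros in $(0,1)$.

The target $f=A\sin((2J+3)\pi x_1)$ alternates between $\pm A$ at $2J+3$ points. An error below $A$ would force $2J+2$ sign changes of $\hat f$, which is impossible. ∎

To place COGNAC in class (c), sum its $\ln\gamma_i$ with weights $x_i$. Let $\bar q=\sum_ix_iq_i$ and $\bar r=\sum_ix_ir_i$ be the mean surface area and volume, and let $n_a=Q_ax_{i(a)}$ be the surface area contributed by atom $a$. With the Boltzmann factors $\Psi_{ba}$, and up to terms linear in $x$,

$$\hat f=-\ln\sum_ix_ir_i^{3/4}+5\bar q\ln\bar r-4\bar q\ln\bar q-\sum_an_a\ln\sum_bn_b\Psi_{ba}.$$

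### E. Proof of Theorem 3

**Upper bound.** The decoder combines a random projection with Kirszbraun's extension theorem, an idea used by Cohen et al. (2022) for function values. The tangent-plane readout carries the estimate over to activity coefficients.

Let $U$ be the convex hull of the $u_i$, and let $u=\sum_ix_iu_i$. The true value of $\ln\gamma_k$ is $\tau_k(u)$, where

$$\tau_k(y)=\Phi(y)+\nabla\Phi(y)\cdot(u_k-y)-\Phi(u_k),\qquad \nabla\tau_k(y)=\nabla^2\Phi(y)(u_k-y).$$

On $U$, the function $\tau_k$ is $2B$-Lipschitz, bounded by $2B$ in modulus, and zero at $u_k$.

Let $G$ have $d$ rows of independent $\mathcal N(0,1/d)$ entries. The matrix deviation inequality (Vershynin, 2018, Theorem 9.1.1) states that, for a bounded set $Z$ and a standard Gaussian vector $g$,

$$\mathbb E\sup_{z\in Z}\big|\|Gz\|-\|z\|\big|\le C_0\,d^{-1/2}\,\mathbb E\sup_{z\in Z}|g\cdot z|$$

with an absolute constant $C_0$. For $Z=U-U$, the last expectation is at most $2\sqrt{2\ln(2M)}$. So we can fix $G$ with

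$$\big|\|Gz\|-\|z\|\big|\le\delta:=4C_0\sqrt{(\ln M)/d}\qquad\text{for all }z\in U-U.$$

If $\delta>1$, the zero model has error at most $2B\delta$. Assume now $\delta\le1$ and set $p_i=Gu_i$, so that $m=Gu$ and $\|p_k-m\|\le3$.

Take a maximal $2\delta$-separated subset of $U$. On this subset, $G$ shrinks distances by at most a factor of two, so its inverse is 2-Lipschitz. Kirszbraun's theorem extends the inverse to $\mathbb R^d$ with the same constant. After projection onto $U$, we obtain a 2-Lipschitz map $\psi:\mathbb R^d\to U$.

Each $u\in U$ is within $2\delta$ of the subset, so $\|\psi(Gu)-u\|\le2\cdot3\delta+2\delta=8\delta$. Mollifying at radius $\delta/2$ makes $\psi$ smooth, keeps it 2-Lipschitz with values in $U$, and raises this bound to at most $9\delta$.

Prescribe $F(h_k,m)=\tau_k(\psi(m))$, which is $4B$-Lipschitz in $m$, and write $y=\psi(m)$. The three terms of Equ. 3 satisfy

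$$|F(h_k,m)-\tau_k(u)|\le18B\delta,\qquad |F(h_k,p_k)|\le18B\delta,$$

$$\Big|(p_k-m)\cdot\sum_ix_i\nabla_mF(h_i,m)\Big|=\big|(p_k-m)\cdot D\psi(m)^\top\nabla^2\Phi(y)(u-y)\big|\le54B\delta.$$

The total error is at most $90B\delta$. A sufficiently close $C^1$ approximation of $F$ by an MLP keeps the error below $91B\delta$ and the Lipschitz constant below $5B$.

**Logarithmic lower bound.** The regular solution with $A=B$ lies in $\mathcal F_B$, with $u_i=e_i$ and $\Phi=-B\|\cdot\|^2/2$. By the Garnaev-Gluskin bound (see Foucart et al., 2010), every subspace of $\mathbb R^M$ of codimension at most $d+1<M$ contains a vector $v\neq0$ with

$$\|v\|^2\ge c\min\Big(1,\frac{\ln(eM/(d+1))}{d+1}\Big)\|v\|_1^2.$$

Apply this to $K$ and scale to $\|v\|_1=2$. The derivation of Equ. 6 does not use sparsity, so it gives the claim.

**Square-root lower bound.** Put $s=2d+2$, $N=1000s\le M$ and $\Lambda=N(N-1)/2$. We first construct a sign matrix far from all matrices of rank at most $s$, by the counting method of Alon et al. (1985).

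Warren (1968) showed that $\Lambda\ge V$ quadratic polynomials in $V$ variables attain at most $(8e\Lambda/V)^V$ strict sign patterns. The entries above the diagonal of an $N\times N$ matrix of rank at most $s$ are quadratic in the $V=2Ns$ entries of its two factors. They therefore attain at most

$$(2eN/s)^{2Ns}\le e^{0.018N^2}$$

strict patterns. By Hoeffding's inequality, a uniformly random pattern differs from a given one in fewer than $\Lambda/4$ places with probability at most $e^{-\Lambda/8}\le e^{-N^2/32}$.

By the union bound, there is a symmetric matrix $S$ with zero diagonal and off-diagonal entries $\pm1$ that differs from each of these patterns in at least $\Lambda/4$ places. With $\beta=B/\sqrt N$, it follows that

$$\sum_{k,l}|\beta S_{kl}-L_{kl}|\ge\beta\Lambda/4\ge\beta N^2/16\qquad\text{whenever }\operatorname{rank}L\le s. \tag{7}$$

Matrices $L$ with zero entries are included by continuity.

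The target $f=\frac\beta2x^\top Sx$, on the first $N$ compounds, lies in $\mathcal F_B$. To see this, take $u_i=(e_i,Se_i/\sqrt N)/\sqrt2$ for $i\le N$, $u_i=0$ otherwise, and $\Phi(a,b)=B\,a\cdot b$.

Suppose a TP-GNN has error $\varepsilon$ for this target. Restrict to the first $N$ compounds and let $x_0$ be their equimolar mixture. For $v\in K$ with $\|v\|_\infty\le1/N$, the compositions $x_0\pm v$ share the fingerprint $m_0=m(x_0)$. The difference between $\ln\gamma_k$ at these two compositions is

$$2\beta\big[(Sv)_k-x_0^\top Sv\big]\ \text{ for the target},\qquad 2(p_k-m_0)\cdot\sum_iv_i\nabla_mF(h_i,m_0)\ \text{ for the model}.$$

Hence there is a matrix $L_1$ of rank at most $d+1$ with $\|(\beta S-L_1)v\|_\infty\le N\varepsilon\|v\|_\infty$ for all $v\in K$.

By the Hahn-Banach theorem, each row of $\beta S-L_1$ is within $\ell_1$-distance $N\varepsilon$ of $K^\perp$, which has dimension at most $d+1$. Adding the corresponding vectors of $K^\perp$ to the rows of $L_1$ gives a matrix $L$ of rank at most $s$ with $\sum_{k,l}|\beta S_{kl}-L_{kl}|\le N^2\varepsilon$. Equ. 7 yields

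$$\varepsilon\ge\frac B{16\sqrt N}\ge\frac B{720\sqrt{d+1}}.\qquad∎$$
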